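\documentclass[10pt]{article}
\usepackage{amsmath,bm}
\newcommand{\bk}{{\bm k}}
\newcommand{\bp}{{\bm p}}
\newcommand{\bq}{{\bm q}}
\newcommand{\bn}{{\bm n}}
\newcommand{\bs}{{\bm s}}
\newcommand{\bS}{{\bm S}}
\newcommand{\bW}{{\bm W}}
\newcommand{\bO}{{\bm\Omega}}
\newcommand{\bsig}{{\bm\sigma}}
\newcommand{\av}[1]{\langle #1\rangle}
\title{\large\bf Spin-Galvanic Effect without Gyrotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:}

A uniform non-equilibrium spin polarization is predicted to drive an electric current in the three non-centrosymmetric crystal classes that are not gyrotropic, and in particular in unstrained bulk zinc-blende semiconductors. Neither $\bk$-linear terms nor a magnetic field are needed. The current is quadratic in the spin and is caused by electron-electron exchange. Its leading-order coefficient is derived for arbitrary isotropic Born scattering and short-range interaction. For point impurities and contact interaction the dependence on the spin density is found in closed form and shows a self-induced Hanle effect.

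\section{Introduction}

The conversion of spin into an electric signal is one of the basic operations of spintronics. Its simplest form is the spin-galvanic effect, the current that accompanies the relaxation of a spatially uniform spin polarization. It was predicted by Ivchenko, Lyanda-Geller and Pikus~\cite{ILP} and observed in quantum wells (QWs) by Ganichev et al.~\cite{Ganichev}. The theory of the effect and of its inverse now covers spin pumping, extrinsic spin-orbit scattering, cubic splitting in QWs and hopping transport~\cite{theory}. In these works the current is linear in the spin. The medium must then be gyrotropic, which excludes bulk GaAs.

The closest results for non-gyrotropic crystals rely on something else to lower the symmetry. An external magnetic field allows a circular photocurrent in bulk GaAs~\cite{Andrianov}, and magnetic order allows a current-induced spin density and torque~\cite{Zelezny,Song}. Nonlinear responses have been studied for the spin induced by an electric field~\cite{nonlin} and for the current pumped by a precessing magnet~\cite{Meguro}.

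This paper shows that gyrotropy is unnecessary even in a non-magnetic crystal at zero field, so that the lack of an inversion centre is the only symmetry requirement. The mechanism combines two known ingredients: spin precession in the exchange field~\cite{exchange} and scattering by Friedel oscillations~\cite{ZNA}. To our knowledge, the current they produce has not been identified before.

\section{Overview}

Let us expand the current density in powers of the spin density,
\begin{equation}
j_\alpha=\sum_\beta Q_{\alpha\beta}S_\beta+\sum_{\beta\gamma}R_{\alpha\beta\gamma}S_\beta S_\gamma+\dots
\end{equation}
An inversion centre forbids every term. Of the 21 classes without one, the 18 gyrotropic classes allow the pseudotensor $Q$. The other three are $T_d$, $D_{3h}$ and $C_{3h}$. The tensor $R$ transforms like the piezoelectric tensor and is allowed in all three:
\begin{equation}\label{sym}
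\begin{aligned}
T_d:&\quad j_x=R\,S_yS_z\quad\text{and cyclic permutations},\\
D_{3h},\,C_{3h}:&\quad j_x+ij_y=R\,(S_x-iS_y)^2,\quad j_z=0 .
\end{aligned}
\end{equation}
The first line refers to the cubic axes. In the second, $z$ is the threefold axis and $R$ may be complex.

Independent electrons with elastic scattering cannot produce this current. Their density matrix obeys a linear equation. If it is prepared or pumped in the form $a+a'\bn\cdot\bsig$, where $\bn$ is a unit vector and $a,a'$ have the symmetry of the crystal, the disorder-averaged current is an affine function of $\bn$. Its constant part is an invariant polar vector and its linear part an invariant second-rank pseudotensor. Both vanish in the three classes, at any strength of disorder and spin-orbit coupling.

Exchange supplies the missing nonlinearity. Consider the conduction band
\begin{equation}
\hat H_\bk=\varepsilon_k+\tfrac12\,\bO_\bk\cdot\bsig,\qquad \varepsilon_k=k^2/2m ,
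\end{equation}
where $\hbar=1$ and $\bO_\bk$ is cubic in $\bk$. Between collisions the spin of an electron tilts along $\bO\times\bS$, as in D'yakonov-Perel' relaxation~\cite{DP}. The exchange field of the other electrons turns this tilt about $\bS$. Further precession about $\bO$ leaves a spin component proportional to $(\bO\cdot\bS)\,\bO\times\bS$, which is even in $\bk$. The spin-dependent velocity $\frac12\partial_\alpha\bO\cdot\bsig$, with $\partial_\alpha=\partial/\partial k_\alpha$, is also even, and their product has a non-zero average. The result derived below is
\begin{equation}\label{main}
j_\alpha=e\Lambda N_\alpha(\bS),\qquad
N_\alpha(\bS)=\big\langle(\bO\cdot\bS)\;\bS\cdot(\partial_\alpha\bO\times\bO)\big\rangle .
\end{equation}
Here $e$ is the electron charge, the brackets denote an average over the Fermi sphere, and the scalar $\Lambda$ is given by Eq.~(\ref{Lambda}). A second process contributes to $\Lambda$ in the same order. The Friedel oscillations around an impurity are spin polarized, and their exchange potential makes the scattering spin dependent.

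\section{Theoretical results and discussion}

We consider a degenerate electron gas of density $n_e$ in unit volume, with density of states $\nu=mk/2\pi^2$ per spin. The impurity potential has an isotropic correlator $w(q)=\overline{|V_\bq|^2}$ and is treated in the Born approximation. The electrons interact through a short-range (screened) potential with Fourier transform $U(q)$. Both potentials are spin independent, and inelastic collisions are neglected. Spin is pumped isotropically near the Fermi level or decays freely. We work to leading order in
\begin{equation}\label{small}
\nu U,\qquad S/n_e,\qquad \Omega\tau,\qquad 1/E_F\tau ,
\end{equation}
where $\tau$ is a typical scattering time.

Let $(X)_l$ be the part of a function of $\hat\bk=\bk/k$ that belongs to the spherical harmonics of degree $l$. The $l=1$ part of $\bO$ defines a second-rank pseudotensor and is therefore absent. Hence $\bO$ is a harmonic cubic polynomial, $\hat k_\alpha\bO$ contains only $l=2$ and $l=4$, and
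\begin{equation}\label{proj}
(\hat k_\alpha\bO)_2=\frac k7\,\partial_\alpha\bO .
\end{equation}

\emph{Kinetic equations.}
To first order in $U$ the time-dependent Hartree-Fock equation is exact. We write the averaged density matrix as $\rho_\bk=f_\bk+\bs_\bk\cdot\bsig$, so that $\bS=\sum_\bk\bs_\bk$. The Fock term changes the precession vector to
\begin{equation}\label{W}
\bW_\bk=\bO_\bk+\bm\Delta_\bk,\qquad
\bm\Delta_\bk=-2\sum_\bp U(\bk-\bp)\,\bs_\bp .
\end{equation}
The impurities induce off-diagonal elements with $\bk'=\bk+\bq$, which obey
\begin{equation}\label{off}
(\varepsilon-\varepsilon'+i0)\rho_{\bk'\bk}
=\tilde V_{\bk'\bk}\rho_\bk-\rho_{\bk'}\tilde V_{\bk'\bk}
+\tfrac12\big(\bW_{\bk'}\!\cdot\bsig\,\rho_{\bk'\bk}-\rho_{\bk'\bk}\bW_\bk\!\cdot\bsig\big).
\end{equation}
Here $\varepsilon=\varepsilon_k$ and $\varepsilon'=\varepsilon_{k'}$. Besides $V_\bq$, the potential $\tilde V$ contains the induced Fock term $-\sum_\bp U(\bk-\bp)\rho_{\bp+\bq,\bp}$. The lowest-order solution of Eq.~(\ref{off}) gives
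\begin{equation}\label{b}
\tilde V_{\bk'\bk}=V_\bq(1+\bm b_{\bk'\bk}\cdot\bsig),\qquad
\bm b_{\bk'\bk}=-\sum_\bp U(\bk-\bp)\,
\frac{\bs_\bp-\bs_{\bp+\bq}}{\varepsilon_\bp-\varepsilon_{\bp+\bq}+i0}.
\end{equation}
We have dropped the spin-independent Hartree-Fock terms, and we omit the equilibrium part $\frac12\bW\,\partial f/\partial\varepsilon$ of $\bs_\bk$. Both affect the current only at higher order in $\nu U$.

The charge distribution evolves according to $\partial_tf_\bk=\sum_{\bk'}{\rm Im\,tr}(\tilde V_{\bk\bk'}\rho_{\bk'\bk})$. We solve Eq.~(\ref{off}) to first order in $\bW$ and $\bm b$ and use ${\rm Im}(z+i0)^{-2}=\pi\delta'(z)$. This gives
\begin{align}
\partial_tf_\bk&=-2\pi\sum_{\bk'}w(q)\Big[\delta(\varepsilon-\varepsilon')(f_\bk-f_{\bk'})
+\tfrac12\bm K_{\bk\bk'}\cdot(\bs_\bk-\bs_{\bk'})\Big],\label{f}\\
\bm K_{\bk\bk'}&=\bm K_{\bk'\bk}=\delta'(\varepsilon-\varepsilon')(\bW_\bk-\bW_{\bk'})
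+4\delta(\varepsilon-\varepsilon')\,{\rm Re}\,\bm b_{\bk'\bk}.\label{K}
\end{align}
The part of $\bm K$ proportional to $\bO$ is the correction familiar from the linear effect~\cite{ILP}. The first term of Eq.~(\ref{f}) relaxes the $l$-th harmonic at the rate
$1/\tau_l=2\pi\nu\av{w\,[1-P_l(\hat\bk\cdot\hat\bk')]}$, where $P_l$ is a Legendre polynomial.

The current is $j_\alpha=e\sum_\bk(2f_\bk k_\alpha/m+\partial_\alpha\bO\cdot\bs_\bk)$. To eliminate $f_\bk$ we set $\partial_tf_\bk=0$, multiply Eq.~(\ref{f}) by $\bm u_\bk=\tau_1(\varepsilon)\bk/m$ and sum over $\bk$:
\begin{equation}\label{master}
j_\alpha=e\sum_\bk\Big[\partial_\alpha\bO_\bk
-2\pi\sum_{\bk'}w(q)\,(\bm u_\bk-\bm u_{\bk'})_\alpha\bm K_{\bk\bk'}\Big]\cdot\bs_\bk .
\end{equation}
The bracket is already of order $v_FW/E_F$. The spin distribution is therefore needed only in zeroth order in $W/E_F$, where it obeys the usual equation of precession and scattering. It occupies a thin shell at the Fermi level. We put $\bS(\hat\bk)=\int\nu\,\bs_\bk\,d\varepsilon=\sum_l\bS_l(\hat\bk)$, with $\bS_0=\bS$. For $l\ge1$,
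\begin{equation}\label{spin}
\bS_l=\tau_l\big[(\bO+\bm\Delta)\times\bS(\hat\bk)\big]_l,\qquad
\bm\Delta=-2\sum_{l'\ge0}U_{l'}\bS_{l'},
\end{equation}
where $U_l=\av{U(\bk-\bp)P_l(\hat\bk\cdot\hat\bp)}$. In free decay the time derivative first appears as an $l=3$ term of order $\Omega^3$, which will not be needed.

These equations contain all the leading terms. Contributions linear in $\bS$ vanish by symmetry. The quadratic current is odd in $\bO$, because inversion reverses both. It cannot be of first order in $\bO$, because the only spin scalar available, $\bO\cdot(\bS\times\bS)$, is zero. The current thus begins with $US^2\Omega^3$, and we keep all such terms of order $\tau^3$. Any further correction to the collision integrals replaces a factor $W\tau$ by $W/E_F$.

\emph{The two parts of the current.}
The terms in the bracket of Eq.~(\ref{master}) that contain $\bO$ are
\[
\bm G_\alpha=\partial_\alpha\bO-2\pi\frac{\partial}{\partial\varepsilon'}
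\Big[\nu(\varepsilon')\big\langle w\,(\bm u_\bk-\bm u_{\bk'})_\alpha(\bO_\bk-\bO_{\bk'})\big\rangle_{\hat\bk'}\Big]_{\varepsilon'=\varepsilon}.
\]
With $w_l(\varepsilon,\varepsilon')=\av{wP_l}$, the angular average equals
\[
\sum_{l=2,4}\big[uw_0-u'w_1-(k'/k)^3(uw_3-u'w_l)\big](\hat k_\alpha\bO)_l ,
\]
where $u=|\bm u_\bk|$ and $u'=|\bm u_{\bk'}|$. Since $w_l$ is symmetric, its derivative with respect to $\varepsilon'$ at $\varepsilon'=\varepsilon$ is half the derivative of $w_l(\varepsilon,\varepsilon)$. Using Eq.~(\ref{proj}) and $\nu\propto\sqrt\varepsilon$ we find
\begin{align}
\bm G_\alpha&=\frac1k\big[g_2(\hat k_\alpha\bO)_2+g_4(\hat k_\alpha\bO)_4\big],\label{G}\\
g_l&=7\delta_{l2}-\tau_1\bigg[\frac{\Gamma_l}{2}+\varepsilon\frac{d\Gamma_l}{d\varepsilon}
+\Big(1+2\frac{d\ln\tau_1}{d\ln\varepsilon}\Big)\Big(\frac1{\tau_1}-\frac1{\tau_l}\Big)
+\frac3{\tau_3}-\frac3{\tau_l}\bigg],\label{g}
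\end{align}
with $\Gamma_l=1/\tau_1+1/\tau_3-1/\tau_l$.

The terms with $\bm\Delta$ and $\bm b$ give a current bilinear in $\bS(\hat\bk)$. It is a scalar under spin rotations and a polar vector under orbital rotations and inversion. Two harmonics form a polar vector only if their degrees differ by one, and then in only one way. Therefore
\begin{equation}\label{two}
j_\alpha=e\av{\bm G_\alpha\cdot\bS(\hat\bk)}
+\frac e{k_F}\sum_{l\ \rm odd}\ \sum_{l'=l\pm1}C_{ll'}\av{\hat k_\alpha\,\bS_l\cdot\bS_{l'}} .
\end{equation}
The constants $C_{ll'}$ are linear in $U$. For any $w(q)$ and $U(q)$ they are obtained by quadrature: one inserts the test distribution $\bS(\hat\bk)=\bn[P_l(\hat k_z)+P_{l'}(\hat k_z)]$ into Eqs.~(\ref{W}), (\ref{b}), (\ref{K}) and (\ref{master}) at $\bO=0$.

For a contact interaction, $U(q)=U$, a single integral remains. The field $\bm\Delta$ is then constant and drops out of $\bm K$. Let $t=q/2k_F$, and let ${\rm Q}_l(t)=\frac12\,{\rm P}\!\!\int_{-1}^1P_l(\mu)\,d\mu/(t-\mu)$ be the Legendre function of the second kind. Angular integration in Eq.~(\ref{b}) gives
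\[
{\rm Re}\,\bm b=\frac{mU}{k_F^2\,t}\sum_{l'\ \rm even}{\rm Q}_{l'}(t)\,\bS_{l'}(\hat\bq).
\]
In Eq.~(\ref{master}) we have $\bm u_\bk-\bm u_{\bk'}=-\tau_1\bq/m$. The variable $t$ has weight $2t\,dt$ on $[0,1]$, and $\hat\bq$ is uniformly distributed. At fixed $\bq$ the average of $\bS_l(\hat\bk)$ is $P_l(-t)\bS_l(\hat\bq)$. Since $1/\tau_1=8\pi\nu\int_0^1t^3w\,dt$, we obtain
\begin{equation}\label{C}
C_{ll'}=-4U\,\frac{\int_0^1t\,P_l(t)\,{\rm Q}_{l'}(t)\,w(2k_Ft)\,dt}{\int_0^1t^3\,w(2k_Ft)\,dt}.
\end{equation}

\emph{The quadratic current.}
We return to general $U(q)$ and iterate Eq.~(\ref{spin}). At $U=0$ the first three orders in $\Omega$ give, in turn,
\begin{gather*}
\bS_3=\tau_3\,\bO\times\bS,\qquad
\bS_l=\tau_l(\bO\times\bS_3)_l\quad(l=2,4,6),\\
\bS_1=\tau_1[\bO\times(\bS_2+\bS_4)]_1 .
\end{gather*}
Put $\theta_l=\tau_l(U_0-U_l)$. The corrections of first order in $U$ are $\delta\bS_3=-2\theta_3\,\bS\times\bS_3$ and, for $l=2,4$,
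\begin{equation}\label{dS}
\delta\bS_l=\tau_l(\bO\times\delta\bS_3)_l-2\theta_l\,\bS\times\bS_l
=2\tau_3\tau_l(\theta_3+\theta_l)\big[(\bO\cdot\bS)\,\bO\times\bS\big]_l .
\end{equation}
By Eq.~(\ref{proj}), the average of $(\hat k_\alpha\bO)_2\cdot(\bO\times\bS)(\bO\cdot\bS)$ is $k_FN_\alpha/7$. The corresponding $l=4$ average is its negative, because $\bO\cdot(\bO\times\bS)=0$. This fixes the first term of Eq.~(\ref{two}).

The second term has three contributions of order $\Omega^3$. The same argument, now with $\bS_3\cdot(\bO\times\bS_3)=0$, gives
\begin{gather*}
\av{\hat k_\alpha\bS_3\cdot\bS_2}=-\tfrac17k_F\tau_2\tau_3^2N_\alpha,\qquad
\av{\hat k_\alpha\bS_3\cdot\bS_4}=\tfrac17k_F\tau_4\tau_3^2N_\alpha,\\
\av{\hat k_\alpha\bS_1\cdot\bS}=-\frac{\tau_1}{\tau_3}\av{\hat k_\alpha\bS_3\cdot(\bS_2+\bS_4)}
=\tfrac17k_F\tau_1\tau_3(\tau_2-\tau_4)N_\alpha .
\end{gather*}
Adding the two terms we arrive at Eq.~(\ref{main}) with
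\begin{equation}\label{Lambda}
\begin{aligned}
\Lambda=\frac{\tau_3}{7}\Big[&\,2g_2\tau_2(\theta_2+\theta_3)-2g_4\tau_4(\theta_3+\theta_4)\\
&+\tau_1(\tau_2-\tau_4)C_{10}-\tau_3(\tau_2C_{32}-\tau_4C_{34})\Big].
\end{aligned}
\end{equation}

To see that the contributions do not cancel, we take a contact interaction, for which $\theta_l=U\tau_l$, and the two extreme types of scattering.

For point impurities all $\tau_l$ equal $\tau\propto\varepsilon^{-1/2}$. Then $g_2=6$, $g_4=-1$ and $C_{ll'}=-16UI_{ll'}$, where $I_{ll'}=\int_0^1tP_l{\rm Q}_{l'}\,dt$. These integrals follow from
\begin{gather*}
{\rm Q}_2=P_2{\rm Q}_0-\tfrac32t,\qquad
{\rm Q}_4=P_4{\rm Q}_0-\tfrac{35}8t^3+\tfrac{55}{24}t,\\
\int_0^1t^{2r}{\rm Q}_0\,dt=\frac1{2r+1}\Big(\ln2+\sum_{i=1}^r\frac1{2i}\Big),
\end{gather*}
and are
\begin{equation}\label{I}
I_{10}=\frac{\ln2}3+\frac16,\qquad I_{32}=\frac{3\ln2+1}{35},\qquad
I_{34}=\frac{4\ln2}{63}-\frac{41}{378}.
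\end{equation}

For small-angle scattering $\tau_l=2\tau_1/l(l+1)\propto\varepsilon^{3/2}$, so that $g_2=10$ and $g_4=45$. Equation~(\ref{C}) reduces to $C_{ll'}=-4UP_l'(0){\rm Q}_{l'}'(0)$, that is, $C_{10}=-4U$, $C_{32}=-12U$ and $C_{34}=16U$. The second line of Eq.~(\ref{Lambda}) then vanishes.

The two results are
\begin{equation}\label{limits}
\Lambda=U\tau_3^3\times
\begin{cases}
(4076+48\ln2)/945\approx4.35, & \text{point impurities},\\
24/5, & \text{small-angle scattering}.
\end{cases}
\end{equation}
They differ by only about 10\% when expressed through $\tau_3$, the time that also governs spin relaxation.

\emph{The three crystal classes.}
It remains to show that $\bm N\ne0$. We write $\hat\bk=(X,Y,Z)$ and use
\[
\av{X^{2a}Y^{2b}Z^{2c}}=\frac{(2a-1)!!\,(2b-1)!!\,(2c-1)!!}{(2a+2b+2c+1)!!}.
\]
In $T_d$ the splitting is the Dresselhaus term $\Omega_x=2\gamma k_x(k_y^2-k_z^2)$, with cyclic permutations. Let $\Omega_0=2\gamma k_F^3$. On the Fermi sphere
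\[
\partial_x\bO\times\bO=\frac{\Omega_0^2}{k_F}(Y^2-Z^2)\big(2XYZ,\ Z(X^2+Y^2),\ Y(X^2+Z^2)\big).
\]
The only non-zero averages in $N_x$ are $\av{\Omega_z(\partial_x\bO\times\bO)_y}$ and $\av{\Omega_y(\partial_x\bO\times\bO)_z}$. Each equals $-4\Omega_0^3/315k_F$. Hence in a bulk zinc-blende crystal
\begin{equation}\label{Td}
j_x=-\frac{8}{315}\,\frac{e\Lambda\Omega_0^3}{k_F}\,S_yS_z .
\end{equation}

In the hexagonal classes the cubic splitting is
\[
\Omega_z={\rm Re}[A(k_x+ik_y)^3],\qquad \Omega_x+i\Omega_y=Bk_z(k_x-ik_y)^2 .
\]
The constants $A$ and $B$ are complex in $C_{3h}$, and real in $D_{3h}$ with a mirror plane normal to $x$. For real constants and $\bS\parallel x$,
\[
N_y=-2AB^2k_F^8S^2\av{X^2Z^2(X^2-Y^2)(X^2+3Y^2)}=-\tfrac8{315}AB^2k_F^8S^2 .
\]
The phases of $A$ and $B$ are restored by separate rotations of $\bk$ and of the spin about $z$. With Eq.~(\ref{sym}) this gives, for both classes,
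\begin{equation}\label{hex}
j_x+ij_y=-\frac{8i}{315}\,e\Lambda\,AB^2k_F^8\,(S_x-iS_y)^2 .
\end{equation}
The current is thus present in all three non-gyrotropic classes.

\emph{Self-induced Hanle effect.}
The iteration in $U$ requires $\Delta\tau\ll1$. In a clean sample $\Delta\tau$ can reach unity while all the parameters~(\ref{small}) stay small. For point impurities and contact interaction we can keep it to all orders. Put $\bn=\bS/S$ and $\xi=-2US\tau$, so that $\tau\bm\Delta=\xi\bn$. Equation~(\ref{spin}) states that $\bS(\hat\bk)-\tau\bW\times\bS(\hat\bk)$ is isotropic. This vector equals $\bS$ up to a term of order $\Omega^2$, which affects the current only beyond order $\Omega^3$. Hence
\[
\bS(\hat\bk)=S\,\frac{\bn+\tau\bW\times\bn+\tau^2(\bW\cdot\bn)\bW}{1+\tau^2W^2}.
\]
We split $\bO=\Omega_\parallel\bn+\bO_\perp$ and put $D=(1+\xi^2)^2$. The terms of first, second and third order in $\Omega$ are
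\begin{align*}
\bS^{(1)}&=S\tau\,(\bO\times\bn+\xi\bO_\perp)/(1+\xi^2),\\
\bS^{(2)}&=S\tau^2\big\{\Omega_\parallel[(1-\xi^2)\bO_\perp-2\xi\,\bO\times\bn]
-(1+\xi^2)\Omega_\perp^2\bn\big\}/D,\\
\bn\cdot\bS^{(3)}&=2S\tau^3\xi\,\Omega_\parallel\Omega_\perp^2/D .
\end{align*}

Besides $N_\alpha=N_\alpha(\bn)$ we need one more average, $M_\alpha=\av{\hat k_\alpha\Omega_\parallel^3}/k_F$. Gauss's theorem for a homogeneous polynomial of degree nine gives $\av{\partial_\alpha\Omega_\parallel^3}=11M_\alpha$. Averages linear in $\bn$ vanish because the class is not gyrotropic. Therefore
\[
\av{\hat k_\alpha\Omega_\parallel\Omega_\perp^2}=-k_FM_\alpha,\qquad
\av{\Omega_\perp^2\partial_\alpha\Omega_\parallel}
=\av{\Omega_\parallel\bO_\perp\cdot\partial_\alpha\bO}=-\tfrac{11}3M_\alpha .
\]
For point impurities $\bm G_\alpha=\partial_\alpha\bO-\hat k_\alpha\bO/k$. With Eq.~(\ref{proj}), the averages in Eq.~(\ref{two}) become
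\begin{equation}\label{avs}
\begin{aligned}
\av{\bm G_\alpha\cdot\bS^{(2)}}&=S\tau^2\big(\tfrac{16}3\xi^2M_\alpha-2\xi N_\alpha\big)/D,\\
\av{\hat k_\alpha\bS_1\cdot\bS}&=-2k_FS^2\tau^3\xi M_\alpha/D,\\
\av{\hat k_\alpha\bS_3\cdot\bS_2}&=k_FS^2\tau^3\big(\tfrac{11}{21}\xi M_\alpha-\tfrac17N_\alpha\big)/D,\\
\av{\hat k_\alpha\bS_3\cdot(\bS_2+\bS_4)}&=k_FS^2\tau^3\xi M_\alpha/D .
\end{aligned}
\end{equation}
Inserting $C_{ll'}=-16UI_{ll'}$ we obtain, for all three classes,
\begin{equation}\label{full}
\bm j=eS\tau^2\,\frac{-c_2\,\xi\,\bm N(\bn)+c_3\,\xi^2\bm M(\bn)}{(1+\xi^2)^2},
\end{equation}
where
\begin{align*}
c_2&=2+\tfrac87(I_{32}-I_{34})=\frac{2038+24\ln2}{945}\approx2.17,\\
c_3&=\tfrac{16}3-16I_{10}+\tfrac8{21}(11I_{32}+10I_{34})
=\frac{8\,(841-1677\ln2)}{2835}\approx-0.91 .
\end{align*}
In $T_d$ one has $\av{X\Omega_x\Omega_y^2}=8\Omega_0^3/3465$, and so
\[
M_x=\frac{8\,\Omega_0^3}{1155\,k_F}\,n_x(n_y^2-n_z^2).
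\]

The first term of Eq.~(\ref{full}) is even in $\bS$ and reduces to Eq.~(\ref{main}) at small $\xi$. At fixed $\bn$ it varies as $\xi^2/(1+\xi^2)^2$ and peaks at $2US\tau=1$. This is a Hanle effect in the exchange field of the spins themselves. The second term is odd in $\bS$ and begins as $S^3$. Friedel scattering changes its coefficient from $16/3$ to $-0.91$, so a theory with only a uniform exchange field would give it the wrong sign.

The coefficient $16/3$ provides a check of Eq.~(\ref{master}) by a different method. Take a fixed uniform field $\Delta\bn$ with $\Delta\tau\gg1$ and set $\bm b=0$. The bands $E_\pm=\varepsilon\pm W/2$ are then resolved. Their densities of states satisfy $\nu_+/\nu_-=1-\Delta/2E_F$, and their chemical potentials differ by $2S/\nu$. Spin flips have the golden-rule weight $2\pi w|\hat\bW_\bk-\hat\bW_{\bk'}|^2/4$, where $\hat\bW=\bW/W$. Each flip contributes to the current the change it causes in the mean-free-path vector $\bm v_\pm/2\pi w\nu_\pm$. Thus
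\[
\bm j=\frac{eS}{2\nu}\Big(\frac{\nu_+}{\nu_-}\bm\Phi_--\frac{\nu_-}{\nu_+}\bm\Phi_+\Big),\qquad
\bm\Phi_\pm=\sum_{E_\pm<E_F}\frac{\partial\hat W_\perp^2}{\partial\bk}.
\]
With $\hat W_\perp^2=\Omega_\perp^2(1-2\Omega_\parallel/\Delta)/\Delta^2$ one finds
\[
\bm\Phi_\pm=\frac{k_F^3\bm M}{\pi^2\Delta^3}\Big(1\mp\frac{11\Delta}{4E_F}\Big)\pm\frac{11\nu\bm M}{3\Delta^2}.
\]
This gives $\bm j=\frac{16}3eS\bm M/\Delta^2$, in agreement with the first line of Eq.~(\ref{avs}).

\emph{Magnitude.}
With $\hbar$ restored, Eqs.~(\ref{limits}) and (\ref{Td}) give $R\approx-0.1\,eU(\Omega_0\tau_3)^3/\hbar k_F$. As illustrative values for $n$-GaAs we take $n_e=10^{18}$\,cm$^{-3}$, $m=0.067m_0$, $\gamma=20$\,eV\AA$^3$, $\tau_3=50$\,fs and $\nu U=0.2$. A polarization $2S/n_e=0.1$ along $[011]$ corresponds to $\Omega_0\tau_3\approx0.09$ and $|\xi|\approx0.1$. The current along $[100]$ is then about $0.1$\,A/cm$^2$. This is an order-of-magnitude estimate. In a real sample, inelastic collisions and spin-orbit corrections to the scattering amplitudes may add to $R$, although they cannot change the form of Eq.~(\ref{sym}).

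\section{Quadratic spin-galvanic versus photogalvanic effect}

If the spin is oriented optically, the new current must be separated from other photocurrents. In $T_d$, light of intensity $I$ and helicity $P_{circ}$ travelling along $\hat{\bm e}$ creates $\bS\propto IP_{circ}\hat{\bm e}$. Equation~(\ref{Td}) then gives
\begin{equation}
j_x\propto I^2P_{circ}^2\,\hat e_y\hat e_z .
\end{equation}
The circular photogalvanic effect is forbidden in this class. The linear photogalvanic effect is allowed~\cite{Sturman} and, for circularly polarized light, has the same dependence on $\hat{\bm e}$. However, it is proportional to $I$ and is the same for circularly polarized and unpolarized light, whereas the spin-galvanic current vanishes for unpolarized light. The photogalvanic current also ends with momentum relaxation after a short pulse. The spin-galvanic current persists and decays as $\exp(-2t/\tau_s)$, where $\tau_s$ is the spin relaxation time.

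A further test uses the geometry of Ref.~\cite{Ganichev}. Let a spin density $S_{0z}$ be pumped along $[001]$, and let a weak magnetic field along $[100]$ rotate it at the Larmor frequency $\omega_L$. For $|\xi|\ll1$ the steady state has $S_z=S_{0z}/[1+(\omega_L\tau_s)^2]$ and $S_y=-\omega_L\tau_sS_z$. Therefore
\begin{equation}
j_x=-R\,S_{0z}^2\,\frac{\omega_L\tau_s}{[1+(\omega_L\tau_s)^2]^2}.
\end{equation}
As in a QW, this current reverses with the magnetic field. Unlike the QW current, it does not reverse with the helicity, and its extremum lies at $\omega_L\tau_s=1/\sqrt3$ instead of $1$.

\section{Summary}

The spin-galvanic effect is not restricted to gyrotropic media. In $T_d$, $D_{3h}$ and $C_{3h}$, the only non-centrosymmetric classes in which the linear effect is forbidden, a uniform spin polarization drives a current quadratic in the spin. For a degenerate gas with weak interaction and elastic Born scattering this current is given by Eqs.~(\ref{main}) and (\ref{Lambda}). For point impurities and contact interaction, Eq.~(\ref{full}) extends it to all orders in the exchange precession angle. Since the current vanishes for independent, elastically scattered electrons, it offers an electrical probe of both the spin and the exchange interaction in bulk zinc-blende semiconductors.

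\end{document}
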